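\documentclass[10pt,journal,onecolumn,romanappendices]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\step}[1]{\vspace{2mm}\noindent\underline{\emph{#1}:}\ }

\begin{document}

\title{The Capacity of the X Channel over Prime Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The X channel with $M$ transmitters and two receivers is studied over a prime field $\F_p$, where linear interference alignment gives no gain and the capacity has remained unknown. For almost all channel gains, the sum capacity is shown to be $\frac{2M}{M+1}\log p-\frac{M^2}{(M+1)^2}\log M+o(1)$ bits as $p\to\infty$. For two transmitters this is $\frac43\log p-\frac49+o(1)$, whereas linear codes achieve $\log p$. The two-transmitter capacity is also shown to lie strictly between $\log p$ and $\frac43\log p$ for every nonsingular channel with nonzero gains, and its distance from the upper value is found asymptotically in the height of the cross ratio. The converse holds for all codes. It rests on an entropy inequality for sums of dilates whose leading constant is optimal.
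\end{abstract}

\begin{IEEEkeywords}
X channel, finite fields, interference alignment, nonlinear codes, sums of dilates.
\end{IEEEkeywords}

\section{Introduction}

A basic question in network information theory is how much can be gained by aligning interference. The smallest network in which it arises is the X channel. Two transmitters share a medium with two receivers, and each transmitter has a separate message for each receiver. The two messages headed for one receiver must remain distinguishable there, but they may merge at the other. When this can be arranged, four messages fit into three signal dimensions.

A particularly clean version of the model has no noise, and has its inputs, outputs and gains in a finite field. It describes two sources and two sinks joined by a wired network whose inner nodes use linear network coding. Krishnamurthy and Jafar~\cite{KJ} found its capacity over $\F_{p^r}$, $p>2$, when the cross ratio of the four gains lies outside the prime subfield $\F_p$. The capacity is then $4/3$ symbols per channel use, and a linear scheme attains it. When the cross ratio lies in $\F_p$, they showed that linear schemes deliver a single symbol, no more than time sharing, and the capacity was left undetermined. This exception includes every channel over a prime field. To our knowledge, the bounds available for its sum capacity $C$ have been
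\begin{equation}\label{old}
\log p\le C\le \tfrac43\log p .
\end{equation}

The obstacle is that multiplication by a nonzero element of $\F_p$ maps every subspace onto itself. Subspaces that merge at one receiver therefore merge at both. A gain over time sharing must come from signal sets that are only approximately closed under addition, and the sum of two such signals carries more entropy than either one. To find the capacity, one has to find the least possible excess, over all codes and block lengths.

\subsection{Related Work}

Alignment for the X channel was developed by Maddah-Ali et al.~\cite{MMK} and by Jafar and Shamai~\cite{JS}. Cadambe and Jafar~\cite{CJ} extended it to larger networks with varying gains, where $M$ transmitters and two receivers have $2M/(M+1)$ degrees of freedom (DoF). For constant real gains, Motahari et al.~\cite{MOMK} reached $4/3$ DoF on almost every two-user X channel by using integer constellations. Niesen and Maddah-Ali~\cite{NM} refined this to a constant-gap approximation outside an outage set of gains.

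Such results depend on the arithmetic of the gains. Etkin and E.~Ordentlich~\cite{EO} showed that rational gains strictly reduce the DoF of the interference channel. Wu, Shamai and Verd\'u~\cite{WSV} made the reduction quantitative through an entropy inequality, recalled in Section~\ref{sec:prev}. They, and Stotz and B\"olcskei~\cite{SB}, also expressed the DoF through information dimensions or entropies of linear forms. Our Theorem~\ref{thm:region} is a formula of this kind. O.~Ordentlich and Erez~\cite{OE} let all users share one linear code, and let each receiver decode its desired codeword jointly with the aligned interference. We use a joint decoder of this type, together with the common linear map of K\"orner and Marton~\cite{KM}.

Over finite fields, the alignment schemes of~\cite{KJ,HC} draw their gain from field extensions. Recently, Sun~\cite{Sun1} met the prime-subfield obstruction in a problem of distributed computation, and showed that it keeps every zero-error code away from the generic rate. In~\cite{Sun2} he used interval alphabets to align over large prime fields.

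\subsection{Summary of Results}

Our main result determines the sum capacity of the $M\times2$ X channel over $\F_p$ to within a vanishing number of bits. For fixed $M\ge2$, and all but a vanishing fraction of the gains,
\begin{equation}\label{main}
C=\frac{2M}{M+1}\log p-\Big(\frac{M}{M+1}\Big)^2\log M+o(1)\qquad(p\to\infty),
\end{equation}
and no choice of nonzero gains does better. The first term is what the analogy with real alignment suggests. The second term, and the converse that matches it, are the substance of the result.

For $M=2$ we also treat the exceptional gains. If the simplest fraction representing the cross ratio modulo $p$ has height $A$, then
\[
C=\Big(\frac43-\frac{2/9+o(1)}{\log A}\Big)\log p\qquad(A\to\infty),
\]
uniformly in $p$. Both inequalities in~\eqref{old} are strict for every odd $p$ and every cross ratio other than $1$. The same methods give the DoF of the real Gaussian X channel with a rational cross ratio, to the same accuracy.

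The results follow from an exact formula for the capacity in terms of a ratio of entropies, and from a sharp inequality that bounds this ratio. The formula is multi-letter, and we do not evaluate it exactly for a fixed small prime.

Section~\ref{sec:not} fixes notation. Section~\ref{sec:ineq} proves the entropy inequality, and Section~\ref{sec:X} applies it to obtain~\eqref{main}. Section~\ref{sec:height} examines the dependence on the cross ratio, and Section~\ref{sec:real} treats real channels. Section~\ref{sec:concl} concludes.

\section{Notational Conventions}\label{sec:not}

Logarithms are to base $2$, $p$ is an odd prime, and $\F_p^*=\F_p\setminus\{0\}$. Group-valued random variables take finitely many values. A variable $Y$ is \emph{symmetric} if $Y$ and $-Y$ have the same law.

Fix $M\ge2$. A \emph{tuple} $\bU=(U_1,\dots,U_M)$ consists of independent random variables in one abelian group. We write
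\[
\bar H(\bU)=\frac1M\sum_{j}H(U_j),\qquad D(\bU)=H\Big(\sum_jU_j\Big)-\bar H(\bU)\ \ge 0 .
\]
The quantity $D$ is the multidistance of~\cite{GGMT2}. The Ruzsa distance is $d(X;Y)=H(X'-Y')-\frac12H(X)-\frac12H(Y)$, where $X',Y'$ are independent copies of $X,Y$. It satisfies $d(X;Y)=d(Y;X)=d(-X;-Y)$.

We use the following standard facts~\cite{KV,Ruzsa,Tao}. For independent $X,Y,Z$,
\begin{gather}
0\le H(X+Y+Z)-H(Y+Z)\le H(X+Y)-H(Y),\label{kv}\\
|H(X)-H(Y)|\le2d(X;Y),\qquad H(X-Y)-H(Y)\le 2d(X;Y),\label{rd}\\
d(X;Z)\le d(X;Y)+d(Y;Z),\qquad d(X;-Y)\le3d(X;Y).\label{tri}
\end{gather}
Also, an integer-valued variable $X$ of variance $v$ satisfies~\cite{CT}
\begin{equation}\label{maxent}
H(X)\le\tfrac12\log\big(2\pi e\,(v+\tfrac1{12})\big).
\end{equation}

\section{An Entropy Inequality for Sums of Dilates}\label{sec:ineq}

\subsection{Problem statement}

Think of $\sum_jU_j$ as what one receiver sees of a group of signals, and of $\sum_ja_jU_j$ as what another receiver sees, where the $a_j$ are integers. The cost of alignment at the first receiver is $D(\bU)$. We ask how well the signals can be separated at the second receiver for a given cost. That is, we seek the least $\gamma$ for which
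\[
H\Big(\sum_ja_jU_j\Big)\le\bar H(\bU)+\gamma D(\bU)
\]
holds whenever all $|a_j|\le A$. The bound must not depend on the group, since in the application the group is $\F_p^n$ with $n$ the block length.

\subsection{Connection to previous results}\label{sec:prev}

Bukh~\cite{Bukh} used binary expansions to show that, for sets, the corresponding exponent is logarithmic in $A$. For entropy and $M=2$, it is shown in~\cite[Thm.~14]{WSV} that
\[
H(a_1U_1+a_2U_2)-H(U_1+U_2)\le 2\big(7\lfloor\log|a_1|\rfloor+7\lfloor\log|a_2|\rfloor+2\big)D(\bU).
\]
This gives $\gamma\le28\log A+O(1)$. A bound of the same order appears in~\cite{GGMT2}. The order alone is not enough for~\eqref{main}, because the constant in front of $\log A$ determines the second term of the capacity.

\subsection{Main result and discussion}

\begin{theorem}[Sums of dilates]\label{thm:dil}
For every $M\ge2$ there is a function $\gamma_M:[1,\infty)\to[1,\infty)$ with
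\[
\gamma_M(A)=(2+o(1))\frac{\log A}{\log M}\qquad(A\to\infty)
\]
such that, for every tuple $\bU$ in any abelian group and all integers $a_j$ with $|a_j|\le A$,
\[
H\Big(\sum_{j=1}^Ma_jU_j\Big)\le\bar H(\bU)+\gamma_M(A)\,D(\bU).
\]
\end{theorem}

\textbf{Discussion:} Let the $U_j$ be independent copies of a wide discrete Gaussian on $\Z$. Adding them multiplies the variance by $M$, so $D(\bU)\approx\frac12\log M$. Coprime coefficients of size about $A$ raise the entropy by about $\log A$. The theorem says that no distribution, in any dimension, has an asymptotically better ratio. We verify in Section~\ref{sec:large} that the constant $2$ cannot be lowered.

\subsection{Proof of Theorem~\ref{thm:dil}}

We first replace $\bU$ by a single symmetric variable whose repeated sums grow regularly. We then bound the dilates of this variable one binary digit at a time, and finally return to $\bU$. Three lemmas are needed. The first allows dependent summands to be replaced by independent ones.

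\begin{lemma}\label{lem:mask}
Let $X_1,\dots,X_r$ have an arbitrary joint law. Let $N_1,\dots,N_r$ be independent of each other and of $(X_1,\dots,X_r)$. For any integers $c_i$,
\[
H\Big(\sum_ic_iX_i\Big)\le H\Big(\sum_ic_iN_i\Big)+\sum_i\big[H(X_i+N_i)-H(N_i)\big].
\]
\end{lemma}
\begin{IEEEproof}
Put $\mathbf X=(X_i)_i$ and $T=\sum_ic_i(X_i+N_i)$. Then
\[
H\Big(\sum_i c_iX_i\Big)\le H(T)=H\Big(\sum_i c_iN_i\Big)+I(\mathbf X;T).
\]
By data processing, $I(\mathbf X;T)\le H\big((X_i+N_i)_i\big)-\sum_iH(N_i)$. Subadditivity of entropy completes the proof.
\end{IEEEproof}

The second lemma is the source of the constant $2$.

\begin{lemma}\label{lem:double}
Let $N$ be symmetric, let $N_0,N_1,\dots$ be independent copies of $N$, and put $\sigma=H(N_0+N_1)-H(N)$. For every $J\ge0$,
\[
H\Big(\sum_{i=0}^J2^iN_i\Big)\le H(N)+(2J+1)\sigma .
\]
\end{lemma}
\begin{IEEEproof}
Let $Z,N,N'$ be independent, with $N'$ a copy of $N$, and consider
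\[
F=2Z+(N-N')=2(Z-N')+(N+N').
\]
Thus $F$ is a function of $(Z,\,N-N')$ and also of $(Z-N',\,N+N')$. Together these two pairs determine $(Z,N,N')$. By submodularity,
\[
H(F)+H(Z)+2H(N)\le H(Z)+H(N-N')+H(Z-N')+H(N+N').
\]
By symmetry $H(N\pm N')=H(N)+\sigma$, and hence
\begin{equation}\label{stepineq}
H(2Z+N-N')\le H(Z-N')+2\sigma .
\end{equation}
Let $Z_J=\sum_{i\le J}2^iN_i$. Since $Z_{J+1}$ has the law of $2Z_J+N$, iterating~\eqref{stepineq} gives
\[
H(Z_J)\le H(Z_J-N')\le H(Z_0-N')+2J\sigma=H(N)+(2J+1)\sigma .
\]
\end{IEEEproof}

The third lemma supplies the regular variable. Its proof uses the penalized minimization and the fibring inequality of Gowers, Green, Manners and Tao~\cite{GGMT1,GGMT2}. Raghavan~\cite{Rag} observed that such minimizers have slowly growing repeated sums in any abelian group. The lemma is an $M$-variable form of that observation, with the constant kept close to one.

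\begin{lemma}\label{lem:reg}
Let $\bU$ be a tuple in a finite abelian group, let $k\ge2$ be an integer, and put $\Delta=(1+\frac1k)D(\bU)$. There is a symmetric variable $Y$ with the following properties. If $f(t)$ is the entropy of a sum of $t$ independent copies of $Y$, then
\begin{align}
f(Mt)-f(t)&\le\Delta &&(1\le t\le M^{2k}),\label{reg1}\\
d(U_j;Y)&\le C_1D(\bU)&&(1\le j\le M),\label{reg2}
\end{align}
where $C_1$ depends only on $M$ and $k$.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:reg}.
\end{IEEEproof}

We now prove the theorem. The supports of the $U_j$ generate a finitely generated abelian group. This group has a finite quotient in which the supports of the $U_j$, of $\sum_jU_j$ and of $\sum_ja_jU_j$ are all mapped injectively. We may therefore assume that the group is finite. Fix $k\ge2$, and take $Y$, $f$ and $\Delta$ from Lemma~\ref{lem:reg}. By~\eqref{kv}, the function $f$ is nondecreasing and concave.

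\step{Choice of a scale}
By~\eqref{reg1}, $f(M^{2k+1})-f(M^{k+1})\le k\Delta$. The interval from $M^{k+1}$ to $M^{2k+1}$ contains $\lfloor k\log M\rfloor$ consecutive doublings. Hence some $t=2^iM^{k+1}\le M^{2k+1}$, with $i\ge 0$, satisfies
\begin{equation}\label{sigma}
\sigma:=f(2t)-f(t)\le\frac{k\Delta}{\lfloor k\log M\rfloor}\le\frac{\Delta}{\log M-1/k}.
\end{equation}
Put $s=t/M$, an integer with $s\ge M^k$. Concavity and~\eqref{reg1} give
\begin{equation}\label{incr}
f(s+1)-f(s)\le\frac{f(M^k)-f(M^{k-1})}{M^k-M^{k-1}}\le M^{1-k}\Delta,
\qquad f(t)\le H(Y)+(2k+1)\Delta .
\end{equation}

\step{Binary expansion}
Let $J=\lfloor\log A\rfloor$, and write $a_j=\sum_{i=0}^J\epsilon_{ij}2^i$ with $\epsilon_{ij}\in\{0,\pm1\}$. Let $Y_1,\dots,Y_M$ be independent copies of $Y$. Apply Lemma~\ref{lem:mask} with
\[
X_{ij}=\epsilon_{ij}Y_j,\qquad c_{ij}=2^i,
\]
and with each $N_{ij}$ a fresh sum of $s$ independent copies of $Y$. Because $Y$ is symmetric, each bracket in that lemma equals $0$ or $f(s+1)-f(s)$. Each $\sum_jN_{ij}$ is a sum of $t$ copies of $Y$, so Lemma~\ref{lem:double} bounds $H(\sum_{i,j}2^iN_{ij})$ with the $\sigma$ of~\eqref{sigma}. We obtain
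\begin{equation}\label{Ybound}
H\Big(\sum_ja_jY_j\Big)\le f(t)+(2J+1)\sigma+(J+1)M^{2-k}\Delta .
\end{equation}

\step{Return to the original tuple}
Apply Lemma~\ref{lem:mask} again, now with $X_j=U_j$, $N_j=Y_j$ and $c_j=a_j$. By~\eqref{rd}, \eqref{reg2} and the symmetry of $Y$,
\[
H\Big(\sum_ja_jU_j\Big)\le H\Big(\sum_ja_jY_j\Big)+2MC_1D(\bU),
\qquad H(Y)\le\bar H(\bU)+2C_1D(\bU).
\]
Combining this with~\eqref{sigma}--\eqref{Ybound} yields
\[
H\Big(\sum_ja_jU_j\Big)\le\bar H(\bU)+(c_k\log A+C_2)D(\bU),\qquad
c_k=\Big(1+\frac1k\Big)\Big(\frac{2}{\log M-1/k}+M^{2-k}\Big),
\]
where $C_2\ge1$ depends only on $M$ and $k$. Define $\gamma_M(A)$ as the infimum of $c_k\log A+C_2$ over $k\ge2$. Since $c_k>2/\log M$ and $c_k\to2/\log M$, the theorem follows. \hfill\IEEEQED

\section{Application to the X Channel}\label{sec:X}

\subsection{The $M\times2$ X channel over $\F_p$}

Transmitter $j\in\{1,\dots,M\}$ sends $X_j\in\F_p$, and receiver $i\in\{1,2\}$ observes $\sum_jg_{ij}X_j$. The gains $g_{ij}\in\F_p^*$ are constant and known to all. Absorbing $g_{1j}$ into $X_j$ brings the channel to the form
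\[
Y_1=\sum_jX_j,\qquad Y_2=\sum_jh_jX_j,\qquad h_j=g_{2j}/g_{1j}.
\]
We write $\bh=(h_j)_j$ and $\bh^{-1}=(h_j^{-1})_j$.

Transmitter $j$ holds a message $W_{ij}$ of rate $R_{ij}$ for each receiver $i$. The $2M$ messages are independent and uniform. A code of length $n$ maps each pair $(W_{1j},W_{2j})$ to a word $\mathbf x_j\in\F_p^n$ by an arbitrary function. Receiver $i$ must recover $W_i=(W_{ij})_j$, with average error probability tending to zero as $n\to\infty$. Let $R_i=\sum_jR_{ij}$. The sum capacity $C(\bh)$ is the supremum of the achievable values of $R_1+R_2$.

If a channel over $\F_{p^r}$ has all its ratios $h_j/h_1$ in $\F_p$, it consists of $r$ parallel copies of this model. The results below therefore cover the whole case left open in~\cite{KJ}.

\subsection{Capacity as a ratio of entropies}

Define
\[
\kappa(\bh)=\sup\frac{H(\sum_jh_jU_j)}{H(\sum_jU_j)},
\]
where the supremum is over all $m\ge1$ and all nonconstant tuples $\bU$ in $\F_p^m$. Clearly $1\le\kappa(\bh)\le M$.

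\begin{theorem}\label{thm:region}
The closure of the set of achievable pairs $(R_1,R_2)$ consists of the nonnegative pairs with
\begin{equation}\label{region}
R_1+\frac{R_2}{\kappa(\bh)}\le\log p,\qquad R_2+\frac{R_1}{\kappa(\bh^{-1})}\le\log p .
\end{equation}
\end{theorem}
\begin{IEEEproof}
Fix nonconstant tuples $\bV$ in $\F_p^m$ and $\bU$ in $\F_p^{m'}$. They will carry the messages for receivers $1$ and $2$, respectively. Put
\[
S_1=H\Big(\sum_jV_j\Big),\quad T_2=H\Big(\sum_jh_jV_j\Big),\quad
S_2=H\Big(\sum_jh_jU_j\Big),\quad T_1=H\Big(\sum_jU_j\Big).
\]
Choose $\alpha,\beta>0$ such that
\begin{equation}\label{ab}
\alpha S_1+\beta T_1<\log p,\qquad\beta S_2+\alpha T_2<\log p .
\end{equation}

\step{Construction of the codebooks}
For each value of $W_{1j}$, draw a word $\mathbf v_j(W_{1j})$ of $\lfloor\alpha n\rfloor$ independent copies of $V_j$. For each value of $W_{2j}$, draw a word $\mathbf u_j(W_{2j})$ of $\lfloor\beta n\rfloor$ independent copies of $U_j$. Regard these words as column vectors over $\F_p$. Draw matrices $G_1,G_2$ with $n$ rows and matching numbers of columns, with uniform entries. All draws are independent, and all transmitters use the same two matrices.

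\step{Encoding}
Transmitter $j$ sends $\mathbf x_j=G_1\mathbf v_j(W_{1j})+G_2\mathbf u_j(W_{2j})$. The outputs are
\[
\mathbf y_1=G_1\sum_j\mathbf v_j+G_2\sum_j\mathbf u_j,\qquad
\mathbf y_2=G_1\sum_jh_j\mathbf v_j+G_2\sum_jh_j\mathbf u_j .
\]

\step{Decoding}
Receiver $1$ looks for a unique pair $(\mathbf s,\mathbf t)$ with $G_1\mathbf s+G_2\mathbf t=\mathbf y_1$, where $\mathbf s$ is typical for $\sum_jV_j$ and $\mathbf t$ is typical for $\sum_jU_j$. It then recovers $W_1$ from $\mathbf s$. Receiver $2$ proceeds likewise with its own two sums.

\step{Analysis of error probability}
Averaged over the codebooks, the true sums are i.i.d.\ sequences, so they are typical with probability tending to one. There are at most $2^{n(\alpha S_1+\beta T_1+\delta)}$ typical pairs, with $\delta>0$ as small as we like. Each wrong pair satisfies the equation with probability $p^{-n}$. By~\eqref{ab}, receiver $1$ therefore finds $\mathbf s=\sum_j\mathbf v_j$ with probability tending to one.

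This sequence is the output of an adder multiple-access channel, used $\lfloor\alpha n\rfloor$ times with independent random codebooks. By the multiple-access coding theorem~\cite{CT}, the rates $R_{1j}$ can be chosen with sum arbitrarily close to $\alpha I(\bV;\sum_jV_j)=\alpha S_1$. In the same way $R_2$ can approach $\beta S_2$. In terms of these rates, \eqref{ab} reads
\[
R_1+\frac{T_1}{S_2}R_2<\log p,\qquad R_2+\frac{T_2}{S_1}R_1<\log p .
\]
The supremum of $S_2/T_1$ over $\bU$ is $\kappa(\bh)$. The supremum of $S_1/T_2$ over $\bV$ is $\kappa(\bh^{-1})$, as is seen by substituting $h_jV_j$ for $U_j$. This proves achievability.

\step{Converse}
Consider any code. By Fano's inequality and the independence of the messages,
\[
nR_1\le n\log p-H(\mathbf y_1|W_1)+o(n),\qquad nR_2\le H(\mathbf y_2|W_1)+o(n).
\]
Given $W_1=w$, the words $\mathbf x_j$ are independent, so they form a tuple in $\F_p^n$. Hence $H(\mathbf y_2|W_1)\le\kappa(\bh)H(\mathbf y_1|W_1)$, which gives the first inequality in~\eqref{region}. The second follows by conditioning on $W_2$ and using the tuple $(h_j\mathbf x_j)_j$.
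\end{IEEEproof}

If the encoders are linear, then given $W_1$ the two outputs are uniform on cosets of the same subspace. The converse then gives $R_1+R_2\le\log p$, in agreement with~\cite{KJ}.

It is convenient to measure the distance from perfect alignment by
\[
\theta(\bh)=\frac{M}{\kappa(\bh)}-1\ \ge0 .
\]
Suppose that $\theta(\bh)$ and $\theta(\bh^{-1})$ both lie in $[\theta_-,\theta_+]$. Adding the inequalities~\eqref{region} gives the upper bound below, and taking $R_1=R_2$ gives the lower bound:
\begin{equation}\label{Ctheta}
\frac{2M\log p}{M+1+\theta_+}\le C(\bh)\le\frac{2M\log p}{M+1+\theta_-}.
\end{equation}

\subsection{Bounds on the ratio}

Two arithmetic quantities control $\theta$:
\begin{align*}
A(\bh)&=\min\big\{\|\mathbf a\|_\infty:\ \mathbf a\in\Z^M,\ \mathbf a\equiv\lambda\bh \ (\mathrm{mod}\ p)\text{ for some }\lambda\in\F_p^*\big\},\\
Q(\bh)&=\min\Big\{\|\mathbf z\|_\infty:\ \mathbf z\in\Z^M\setminus\{\mathbf 0\},\ \textstyle\sum_jh_jz_j\equiv0\ (\mathrm{mod}\ p)\Big\}.
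\end{align*}
The first measures how small the gains can be made by rescaling. The second is the size of the smallest integer relation among them.

\begin{lemma}\label{lem:theta}
\begin{enumerate}
\item[(a)] If $A(\bh)\le A$, then $\theta(\bh)\ge(M-1)/\gamma_M(A)$.
\item[(b)] If $Q(\bh)\ge Q$, then $\theta(\bh)\le\dfrac{\log M+o(1)}{2\log Q}$ as $Q\to\infty$, uniformly in $p$ and $\bh$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Part (b) is proved in Appendix~\ref{app:gauss}. For (a), take $\mathbf a\equiv\lambda\bh$ with $\|\mathbf a\|_\infty\le A$. For a tuple $\bU$, write $T=H(\sum_jU_j)$, $D=D(\bU)$ and $S=H(\sum_jh_jU_j)=H(\sum_ja_jU_j)$. Put $\gamma=\gamma_M(A)\ge1$. Since $\bar H(\bU)=T-D$, subadditivity and Theorem~\ref{thm:dil} give
\[
S\le M(T-D),\qquad S\le T+(\gamma-1)D .
\]
Multiply the first inequality by $\gamma-1$, multiply the second by $M$, and add. The terms in $D$ cancel, leaving
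\begin{equation}\label{ST}
S\le\frac{M\gamma}{\gamma+M-1}\,T .
\end{equation}
Thus $M/\kappa(\bh)\ge1+(M-1)/\gamma$.
\end{IEEEproof}

\subsection{Capacity over large fields}\label{sec:large}

\begin{theorem}[Capacity to within $o(1)$ bits]\label{thm:main}
Fix $M\ge2$ and put
\[
C_p^*=\frac{2M}{M+1}\log p-\Big(\frac{M}{M+1}\Big)^2\log M .
\]
There are numbers $\varepsilon_p$, tending to $0$ as $p\to\infty$, such that:
\begin{enumerate}
\item[(a)] $C(\bh)\le C_p^*+\varepsilon_p$ for every $\bh\in(\F_p^*)^M$.
\item[(b)] $C(\bh)\ge C_p^*-\varepsilon_p$ for all but a fraction $O((\log p)^{-M})$ of the vectors $\bh\in(\F_p^*)^M$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
The integer vectors that are congruent to a multiple of $\bh$ form a lattice of index $p^{M-1}$ in $\Z^M$. By Minkowski's theorem, this lattice has a nonzero point $\mathbf a$ with $\|\mathbf a\|_\infty\le p^{1-1/M}$. Such a point is nonzero modulo $p$, so $A(\bh)\le p^{1-1/M}$ for every $\bh$. Lemma~\ref{lem:theta}(a) gives
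\begin{equation}\label{thlow}
\theta(\bh)\ge\frac{(M-1)\log M}{(2+o(1))(1-1/M)\log p}=\frac{M\log M+o(1)}{2\log p}.
\end{equation}

Next let $\bh$ be uniform on $(\F_p^*)^M$, and put $Q=p^{1/M}/\log p$. A nonzero $\mathbf z$ with $\|\mathbf z\|_\infty<Q$ satisfies $\sum_jh_jz_j\equiv0$ with probability at most $1/(p-1)$. Hence
\[
\Pr\big(Q(\bh)<Q\big)\le\frac{(2Q+1)^M}{p-1}=O\big((\log p)^{-M}\big),
\]
and the same holds for $\bh^{-1}$. Outside these two events, Lemma~\ref{lem:theta}(b) gives
\begin{equation}\label{thup}
\max\{\theta(\bh),\theta(\bh^{-1})\}\le\frac{M\log M+o(1)}{2\log p}.
\end{equation}

Finally, if $\theta=(M\log M+o(1))/(2\log p)$, then
\[
\frac{2M\log p}{M+1+\theta}=\frac{2M}{M+1}\log p-\frac{2M\theta\log p}{(M+1)^2}+O(\theta^2\log p)=C_p^*+o(1).
\]
Both parts now follow from~\eqref{Ctheta}.
\end{IEEEproof}

The constant $2$ in Theorem~\ref{thm:dil} is optimal. A smaller constant would make~\eqref{thlow} contradict~\eqref{thup}.

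\subsection{Example}

Let $M=2$ and let the gains be typical. Each of the four messages uses Gaussian-shaped integer symbols of width nearly $\sqrt p$, so a symbol carries $b\approx\frac12\log p$ bits. This is the largest width at which two symbols remain separable at their own receiver. At the other receiver they are simply added, and their sum has about $b+\frac12$ bits. Each receiver must thus accommodate $3b+\frac12$ bits for every four symbols sent. The resulting sum rate is
\[
\frac{4b}{3b+\frac12}\log p=\frac43\log p-\frac49+o(1).
\]
Uniform symbols would raise the half bit to $\frac12\log e$, and the loss to about $0.64$ bit. Theorem~\ref{thm:main} shows that no shaping, no multidimensional constellation and no joint encoding of a transmitter's two messages can bring the loss below $4/9$ in the limit.

\section{Quantifying the Effect of the Cross Ratio}\label{sec:height}

Theorem~\ref{thm:main} says little about atypical gains or small fields. For two transmitters we can say more. After rescaling $Y_2$ we have $\bh=(1,h)$, where $h=g_{11}g_{22}/(g_{12}g_{21})$ is the cross ratio. Exchanging $U_1$ and $U_2$ shows that $\kappa(\bh^{-1})=\kappa(\bh)$. Theorem~\ref{thm:region} therefore gives
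\begin{equation}\label{C2}
C(\bh)=\frac{2\kappa(\bh)}{\kappa(\bh)+1}\log p=\frac{4\log p}{3+\theta(\bh)} .
\end{equation}
For $h=1$ this equals $\log p$. In general, define the \emph{height} of $h$ by
\[
\|h\|=\min\{\max(|a|,|b|):\ a,b\in\Z,\ a\not\equiv0,\ b\equiv ha\ (\mathrm{mod}\ p)\}.
\]

\begin{theorem}\label{thm:height}
Let $M=2$ and $h\in\F_p\setminus\{0,1\}$.
\begin{enumerate}
\item[(a)] We have $\log p<C(\bh)<\frac43\log p$. If $h\ne-1$, then $C(\bh)\ge\frac87\log p$.
\item[(b)] As $\|h\|\to\infty$, uniformly in $p$,
\[
C(\bh)=\Big(\frac43-\frac{2/9+o(1)}{\log\|h\|}\Big)\log p .
\]
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
Lemma~\ref{lem:theta}(a) gives $\theta(\bh)>0$, which is the upper bound in (a). If $h\ne-1$, take $U_1,U_2$ uniform on $\{0,1\}$. The values $0,1,h,1+h$ are distinct, so $H(U_1+hU_2)=2$, while $H(U_1+U_2)=\frac32$. Thus $\kappa\ge\frac43$, and~\eqref{C2} gives $\frac87\log p$.

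If $h=-1$, let each $U_j$ equal $1$ with probability $\frac14$, and $0$ otherwise. The sum has probabilities $(9,6,1)/16$, and the difference has probabilities $(3,10,3)/16$. Since $9^9\,6^6>3^6\,10^{10}$, the difference has the larger entropy, so $\kappa>1$.

For (b), note that $A(\bh)=\|h\|$ by definition. The map $(a,b)\mapsto(b,-a)$ matches the fractions that represent $h$ with the relations $z_1+hz_2\equiv0$ that are nonzero modulo $p$. Hence $Q(\bh)=\|h\|$ as well. The two parts of Lemma~\ref{lem:theta} then give $\theta(\bh)=(1+o(1))/(2\log\|h\|)$, and we substitute this in~\eqref{C2}.
\end{IEEEproof}

Thus nonlinear codes beat all linear codes on every such channel, even over $\F_3$. A cross ratio of bounded height costs a fixed fraction of the capacity, however large the field. A cross ratio of height $p^{c}$, with $0<c\le\frac12$, costs only $2/(9c)+o(1)$ bits.

\section{Real X Channels with Rational Gains}\label{sec:real}

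Theorem~\ref{thm:dil} also holds in $\Z^n$, so it applies to the real channel
\[
Y_1=X_1+X_2+Z_1,\qquad Y_2=aX_1+bX_2+Z_2 .
\]
Here $a,b$ are coprime nonzero integers, the noises are standard Gaussian, and each input has average power at most $P$. Every real X channel with nonzero gains and a rational cross ratio takes this form after a rescaling that leaves its DoF unchanged. Let $C(P)$ be the sum capacity, and put $A=\max(|a|,|b|)$.

\begin{theorem}\label{thm:real}
The upper and lower limits of $C(P)/(\frac12\log P)$ as $P\to\infty$ are both equal to
\[
\frac43-\frac{2/9+o(1)}{\log A}\qquad(A\to\infty).
\]
\end{theorem}
\begin{IEEEproof}
For the converse, take $P\ge1$ and round the inputs down componentwise to $\tilde{\mathbf x}_j\in\Z^n$. Put $\tilde{\mathbf y}_1=\tilde{\mathbf x}_1+\tilde{\mathbf x}_2$ and $\tilde{\mathbf y}_2=a\tilde{\mathbf x}_1+b\tilde{\mathbf x}_2$. Below, implied constants depend only on $a$ and $b$. The vector $\mathbf y_i-\tilde{\mathbf y}_i$ has bounded power, so its differential entropy exceeds that of the noise by $O(n)$. Therefore
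\[
I(W_i;\mathbf y_i)\le I(W_i;\tilde{\mathbf y}_i)+I(W_i;\mathbf y_i|\tilde{\mathbf y}_i)\le I(W_i;\tilde{\mathbf y}_i)+O(n).
\]
By~\eqref{maxent} and concavity, $H(\tilde{\mathbf y}_i)\le\frac n2\log P+O(n)$.

The derivation of~\eqref{ST} is valid for tuples in $\Z^n$. Apply it to $(\tilde{\mathbf x}_1,\tilde{\mathbf x}_2)$ given $W_1$, with coefficients $(a,b)$. Apply it also to $(a\tilde{\mathbf x}_1,b\tilde{\mathbf x}_2)$ given $W_2$, with coefficients $(b,a)$. The converse argument of Theorem~\ref{thm:region} then yields
\[
C(P)\le\frac{4}{3+1/\gamma_2(A)}\cdot\frac12\log P+O(1).
\]

For achievability, choose a prime $p\in[\sqrt P,2\sqrt P]$, and represent $\F_p$ by the integers in $(-p/2,p/2)$. This meets the power constraint. Each receiver rounds its output and reduces it modulo $p$. For large $P$, the result is the X channel over $\F_p$ with $\bh=(a,b)$, plus i.i.d.\ additive noise whose entropy is at most an absolute constant $c_0$. Use the code of Theorem~\ref{thm:region}, and let each decoder also range over the typical noise sequences. The error analysis is unchanged, except that $\log p$ in~\eqref{ab} becomes $\log p-c_0$.

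If $p>2A^2$, a relation $az_1+bz_2\equiv0$ with $\|\mathbf z\|_\infty<A$ holds over $\Z$. Coprimality then forces $\mathbf z=\mathbf 0$, so $Q(\bh)\ge A$. By Lemma~\ref{lem:theta}(b) and~\eqref{C2},
\[
C(P)\ge\frac{4(\log p-c_0)}{3+(1+o(1))/(2\log A)} ,
\]
where the $o(1)$ term depends only on $A$. Since $\gamma_2(A)=(2+o(1))\log A$, the two bounds give the claim.
\end{IEEEproof}

\section{Concluding Remarks}\label{sec:concl}

We determined the sum capacity of the X channel with two receivers over a large prime field, to within $o(1)$ bits for almost all gains. The capacity is attained by Gaussian-shaped integer symbols followed by a linear map that all transmitters share. The only loss from perfect alignment is the $\frac12\log M$ bits of entropy created whenever $M$ such symbols are added.

Two questions remain. The first is the exact value of $\kappa(\bh)$ for a fixed small prime. For $h=-1$, this asks for the largest ratio between the entropies of the difference and the sum of two independent vectors. The second is the capacity with three or more receivers, where a signal must align at several receivers at once and Theorem~\ref{thm:region} no longer applies.

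\appendices

\section{Proof of Lemma~\ref{lem:reg}}\label{app:reg}

We begin with two auxiliary lemmas. Given a tuple $\bU$, a \emph{letter} is a variable distributed as one of $\pm U_1,\dots,\pm U_M$. A \emph{word of length $\ell\ge1$ in $\bU$} is a sum of $\ell$ independent letters.

\begin{lemma}\label{lem:words}
Let $D=D(\bU)$, and let $X$ be a word of length $\ell$ in $\bU$. For every $i$:
\begin{enumerate}
\item[(a)] $d(X;U_i)\le4M\ell D$.
\item[(b)] If $X'$ is a word independent of $X$, and $W=X+X'$, then $\E_w\,d\big((X|W=w);U_i\big)\le6M\ell D$, where $w$ has the law of $W$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
The numbers $H(\sum_lU_l)-H(U_j)$ are nonnegative, and their sum over $j$ is $MD$. For $i\ne j$ we have $H(U_i+U_j)\le H(\sum_lU_l)$. Hence $d(U_i;-U_j)\le MD/2$, and~\eqref{tri} gives $d(U_i;U_j)\le3MD/2$. Passing through $-U_j$ with the triangle inequality gives $d(U_i;\pm U_i)\le2MD$. So any two letters are within distance $2MD$. By~\eqref{kv} and~\eqref{rd}, adding an independent letter to a word raises its entropy by at most $4MD$.

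Let $U_i'$ be a fresh copy of $U_i$. The word $X-U_i'$ arises from $X$ by adding one letter, and from $-U_i'$ by adding $\ell$ letters. Thus $2d(X;U_i)\le4MD+4M\ell D$, which implies (a).

The average in (b) equals
\[
H(X-U_i'|W)-\tfrac12H(X|W)-\tfrac12H(U_i)\le d(X;U_i)+\tfrac12I(X;W).
\]
Since $I(X;W)=H(X+X')-H(X')\le4M\ell D$, part (b) follows from (a).
\end{IEEEproof}

The next lemma is the fibring inequality of~\cite{GGMT1,GGMT2}, in the form that we need.

\begin{lemma}\label{lem:fib}
Let $\bV,\bV'$ be independent tuples, and let $\bW=\bV+\bV'$ componentwise. Given $\bW=\mathbf w$, the components of $\bV$ are independent, with laws $(V_j|W_j=w_j)$. Moreover,
\[
D(\bW)+\E_{\mathbf w}\,D(\bV|\bW=\mathbf w)\le D(\bV)+D(\bV').
\]
\end{lemma}
\begin{IEEEproof}
The first claim holds because the pairs $(V_j,W_j)$ are independent. For the second, the chain rule gives
\[
H\Big(\sum_jV_j\Big)+H\Big(\sum_jV_j'\Big)=H\Big(\sum_jW_j\Big)+H\Big(\sum_jV_j\,\Big|\sum_jW_j\Big)
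\ge H\Big(\sum_jW_j\Big)+H\Big(\sum_jV_j\,\Big|\,\bW\Big).
\]
Subtract the average over $j$ of the identities $H(V_j)+H(V_j')=H(W_j)+H(V_j|W_j)$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:reg}]
Write $D_0=D(\bU)$ and $T=M^{2k}$. Choose $\eta>0$, depending only on $M$ and $k$, such that
\begin{equation}\label{eta}
(1+12M^4T^2\eta)(1+4M^2\eta)\le1+\frac1k .
\end{equation}
For a tuple $\bV$ in the same group, define
\[
\tau(\bV)=D(\bV)+\eta\sum_jd(V_j;U_1).
\]
The group is finite, so $\tau$ is a continuous function on a compact set of laws. Let $\bU^*$ be a minimizer, and put $D^*=D(\bU^*)$. By Lemma~\ref{lem:words}(a), $\tau(\bU)\le(1+4M^2\eta)D_0$. Hence
\begin{equation}\label{star}
D^*\le(1+4M^2\eta)D_0\le2D_0,\qquad d(U_1^*;U_1)\le2D_0/\eta .
\end{equation}
Minimality and the triangle inequality show that every tuple $\bV$ satisfies
\begin{equation}\label{minimal}
D(\bV)\ge D^*-\eta\sum_jd(V_j;U_j^*).
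\end{equation}

Let $\bV^{(1)},\bV^{(2)},\dots$ be independent tuples. Each is obtained from a copy of $\bU^*$ by shifting the components cyclically and multiplying all of them by one sign. Then $D(\bV^{(r)})=D^*$. Put $\bS^{(r)}=\bV^{(1)}+\dots+\bV^{(r)}$. Its components are words of length $r$ in $\bU^*$. By~\eqref{minimal} and Lemma~\ref{lem:words}(b),
\[
\E_{\mathbf w}\,D\big(\bS^{(r)}\,\big|\,\bS^{(r+1)}=\mathbf w\big)\ge D^*-6M^2r\eta D^* .
\]
Lemma~\ref{lem:fib}, applied to $\bS^{(r)}$ and $\bV^{(r+1)}$, now gives $D(\bS^{(r+1)})\le D(\bS^{(r)})+6M^2r\eta D^*$. Summing over $r$, we get
\begin{equation}\label{growth}
D(\bS^{(r)})\le(1+3M^2r^2\eta)D^* .
\end{equation}

Define $Y=\sum_j(U_j^*-U_j^{**})$, where $\bU^{**}$ is an independent copy of $\bU^*$. This variable is symmetric. Given $t\le T$, take $r=2Mt$, and use each of the $M$ shifts with each of the two signs exactly $t$ times. Every component of $\bS^{(r)}$ is then distributed as a sum of $t$ independent copies of $Y$. The components are independent, so $D(\bS^{(r)})=f(Mt)-f(t)$. Thus~\eqref{eta}, \eqref{star} and~\eqref{growth} give~\eqref{reg1}.

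Finally, $Y$ is a word of length $2M$ in $\bU^*$. By Lemma~\ref{lem:words}(a) and~\eqref{star},
\[
d(U_j;Y)\le d(U_j;U_1)+d(U_1;U_1^*)+d(U_1^*;Y)\le\Big(4M+\frac2\eta+16M^2\Big)D_0 ,
\]
which is~\eqref{reg2}.
\end{IEEEproof}

\section{Proof of Lemma~\ref{lem:theta}(b)}\label{app:gauss}

Let $Q$ be large, and put $B=\log Q$ and $s=(Q-2)/(2B)$. Let $\xi$ be a standard normal variable conditioned on $|\xi|\le B$, and let $U$ be the integer nearest to $s\xi$. Then $|U|\le(Q-1)/2$, so any two values of $U$ differ by less than $Q$.

Rounding uses cells of unit length, so $H(U)$ is at least the differential entropy of $s\xi$. As $Q\to\infty$, this gives
\[
H(U)\ge\tfrac12\log(2\pi es^2)-o(1)=(1-o(1))\log Q .
\]
Let $U_1,\dots,U_M$ be independent copies of $U$. The variance of $\xi$ is at most $1$, so that of $U$ is at most $(s+\frac12)^2$. By~\eqref{maxent},
\[
H\Big(\sum_jU_j\Big)\le\tfrac12\log(2\pi es^2)+\tfrac12\log M+o(1)\le H(U)+\tfrac12\log M+o(1).
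\]

Now reduce the variables modulo $p$. This cannot increase the entropy of $\sum_jU_j$. Since $Q(\bh)\ge Q$, the residue of $\sum_jh_jU_j$ determines all of $U_1,\dots,U_M$, so its entropy is $MH(U)$. Therefore
\[
\theta(\bh)\le\frac{H(\sum_jU_j)}{H(U)}-1\le\frac{\log M+o(1)}{2\log Q}.
\]
The error terms depend only on $M$ and $Q$. \hfill\IEEEQED

\end{document}
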